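\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[lmargin=3cm, rmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{A Ray--Knight theorem for Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper identifies the total local time of the eigenvalues of a Hermitian Brownian motion with negative drift, as a process in the level. For a scalar drift it solves the equation of the classical Ray--Knight theorem, with the dimension replaced by a random step function. This function is obtained by applying the RSK correspondence to a triangle of exponential random variables. Reading off the level at which the local time dies out recovers the identity of FitzGerald and Warren between the all-time supremum of Dyson Brownian motion and point-to-line last passage percolation. The proof shows that non-colliding Brownian motions have the same occupation measure, in law, as independent first passage paths run across the gaps of a random interlacing pattern. We also show that an off-diagonal block of the matrix can be exchanged for a Wishart initial condition, find the law of the time spent above the origin, and extend the Ciesielski--Taylor identity to complex matrices.
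\end{abstract}

\paragraph{2020 Mathematics Subject Classification.} 60J55, 60B20, 60J65, 60K35.

\section{Introduction}

Our aim is to find the random matrix form of the Ray--Knight theorem \cite{knight, ray}. Let $B$ be a Brownian motion, let $\alpha>0$, and let $L(a)$ be the total local time of $B(t)-\alpha t$ at the level $a$. The theorem says that $L$ is stationary for $a\le 0$ and solves
\begin{equation}\label{rk}
 dL(a)=2\sqrt{L(a)}\,dW(a)+\bigl(\delta(a)-2\alpha L(a)\bigr)\,da,
\end{equation}
where $W$ is a Brownian motion and the \emph{dimension} $\delta(a)$ is $2$ for $a<0$ and $0$ for $a\ge0$. We replace $B$ by a Hermitian Brownian motion and add up the local times of all its eigenvalues. Equation \eqref{rk} survives, but the dimension becomes a random step function built from last passage percolation.

For a step function $\delta\ge0$ with finitely many jumps, let $Q^\alpha_\delta$ be the law of the non-negative solution of \eqref{rk} on $\mathbb R$ which is stationary until the first jump of $\delta$. The stationary law is gamma with shape $\delta(-\infty)/2$ and rate $\alpha$, read as the point mass at zero when the shape is zero.

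Let $H$ be an $n\times n$ Hermitian Brownian motion started from zero, with $E|H_{ij}(t)|^2=t$, and let $D=\diag(\alpha_1,\ldots,\alpha_n)$. Unless we say otherwise, every $\alpha_i$ is positive. The \emph{occupation measure} of a Hermitian path $M$ is the measure on $\mathbb R$ which assigns to a test function $V$ the value $\int_0^\infty \Tr V(M(t))\,dt$.

Let $(e_{ij}: i,j\ge1,\ i+j\le n+1)$ be independent exponential random variables with rates $\alpha_i+\alpha_{n+1-j}$. For $p,q\ge0$ with $p+q\le n+1$, let $\nu(p,q)=(\nu_1\ge\nu_2\ge\ldots)$ be the \emph{Robinson--Schensted--Knuth} (RSK) shape of the rectangle $[1,p]\times[1,q]$. That is, for $l\le\min(p,q)$ the sum $\nu_1+\ldots+\nu_l$ is the greatest total weight of $l$ disjoint up-right paths, the $i$-th going from $(1,i)$ to $(p,q-l+i)$, and the remaining parts are zero. Thus $\nu_1(p,q)$ is the last passage time from $(1,1)$ to $(p,q)$. Let $N_{p,q}(a)$ be the number of parts of $\nu(p,q)$ that exceed $a$, and for $1\le k\le n$ set
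\begin{equation}\label{delta}
 \delta_k(a)=\begin{cases}2, & a<0,\\
 2\bigl(N_{k-1,n-k+1}(a)+N_{k,n-k}(a)-2N_{k-1,n-k}(a)\bigr), & a\ge0.\end{cases}
\end{equation}
Neighbouring shapes interlace, so $\delta_k$ takes its values in $\{0,2,4\}$.

\begin{theorem}\label{main}
The occupation measure of $H(t)-tD$ has a continuous density $L$, and as processes indexed by $a\in\mathbb R$,
\begin{equation*}
 L\eqd L_1+\ldots+L_n,
\end{equation*}
where, given $(e_{ij})$, the $L_k$ are independent with laws $Q^{\alpha_k}_{\delta_k}$. When $D=\alpha I$ the sum has conditional law $Q^\alpha_\delta$, with $\delta(a)=2n$ for $a<0$ and
\begin{equation}\label{alternating}
 \delta(a)=4\sum_{p+q=n}N_{p,q}(a)-4\sum_{p+q=n-1}N_{p,q}(a)\qquad\text{for }a\ge0.
\end{equation}
\end{theorem}

Below the origin, therefore, the local time is that of $n$ independent Brownian motions. Above the origin the whole effect of eigenvalue repulsion is carried by the dimension. For $D=\alpha I$ this makes $L$ one co-ordinate of a Markov process whose other co-ordinate is a growing Young diagram, see Section \ref{sec:rsk}.

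The closest earlier result, and our starting point, is the identity of FitzGerald and Warren \cite{fw},
\begin{equation}\label{fwid}
 \sup_{t\ge0}\lambda_{\max}(H(t)-tD)\eqd\max_{1\le k\le n}\nu_1(k,n+1-k).
\end{equation}
For equal drifts, each side is a multiple of the largest eigenvalue of the Laguerre orthogonal ensemble, by Nguyen and Remenik \cite{nr} and by Baik and Rains \cite{br}. The left hand side of \eqref{fwid} is the right endpoint of the support of $L$, and Theorem \ref{main} shows that the same exponential environment governs the entire function $L$. It also accounts for each term in the maximum. We prove in Section \ref{sec:top} that the $n$ levels at which $L_1,\ldots,L_n$ die out are jointly distributed as the $n$ passage times in \eqref{fwid}. Our proofs do not use \eqref{fwid}.

Occupation measures of non-colliding paths have mostly been studied through their Laplace functionals, which are determinants by the arguments of Karlin and McGregor \cite{km} and of Borodin, Corwin and Remenik \cite{bcr}. Mukherjee and Smith \cite{ms} found the large deviations of occupation times. Recently Quastel and Rodriguez \cite{qr} showed that for the Airy line ensemble these functionals solve the KP equation, and the KdV equation when the test function depends only on the level. A determinant is a signed sum, however, and does not by itself say what kind of process the local time is. The classical route to \eqref{rk}, through the conditional independence of the excursions above and below a level (see \cite{ry}), is also closed, because eigenvalues on opposite sides of a level interact. We know of no previous Ray--Knight description for $n\ge2$. The isomorphism theorems of Lupu \cite{lupu} concern a different question: there Dyson Brownian motion plays the part of the Gaussian field, and its time parameter is the level.

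We deduce Theorem \ref{main} from a result for more general initial conditions, Theorem \ref{general}. Its proof writes the determinant as the integral of a positive function over interlacing patterns, and then recognises the integrand as the Laplace functional of a family of \emph{independent} Brownian paths. Cutting the pattern in two leads to an identity that involves only matrices.

\begin{theorem}\label{split}
Let $p,q\ge1$ with $p+q=n$, and write $D=\diag(D',D'')$ in blocks of sizes $p$ and $q$. Let $X$ be a $p\times q$ matrix of independent centred complex Gaussians with $E|X_{ij}|^2=1/(\alpha_i+\alpha_{p+j})$. Let $H'$ and $H''$ be Hermitian Brownian motions of sizes $p$ and $q$, with $X,H',H''$ independent. Then the occupation measures of
\begin{equation*}
 H(t)-tD\qquad\text{and}\qquad
 \begin{pmatrix}XX^*+H'(t)&0\\0&X^*X+H''(t)\end{pmatrix}-tD
\end{equation*}
have the same law.
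\end{theorem}

For $n=2$ this says that two non-colliding particles started from the origin occupy space in the same way as two independent particles started from a common exponential height.

Another classical result on occupation times is the identity of Ciesielski and Taylor \cite{ct}. For Brownian motions started from the origin, the total time spent in the unit ball of $\mathbb R^{d+2}$ has the law of the exit time from the unit ball of $\mathbb R^d$. Its matrix form is the first of two situations in which no random pattern is needed.

\begin{theorem}\label{invisible}
\begin{enumerate}[(i)]
\item Let $m>n$. Let $G$ be an $n\times m$ complex matrix whose real and imaginary parts have independent standard Brownian entries, and let $K$ be a fixed $n\times m$ matrix with singular values $\gamma_1,\ldots,\gamma_n\ge0$. The total occupation measure of the singular values of $G(t)+tK$ has the same law as that of the $n$ processes $|\beta_i(t)+t\gamma_i\mathbf e|$, where the $\beta_i$ are independent Brownian motions in $\mathbb R^{2(m-n+1)}$ and $\mathbf e$ is a unit vector. All the Brownian motions start from zero.
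\item Let $D$ be an invertible real diagonal matrix, with entries of either sign and size $n\ge0$. Let $\alpha>0$, and let $\tilde H$ be a Hermitian Brownian motion of size $n+2$. The occupation measure of $\tilde H(t)-t\diag(D,\alpha,-\alpha)$ has the law of the sum of the occupation measure of $H(t)-tD$ and an independent measure whose density has the law $Q^\alpha_2$.
\end{enumerate}
\end{theorem}

By (i) with $K=0$ and \cite{ct}, the total time that the singular values of $G$ spend in $[0,1]$ is distributed as a sum of $n$ independent exit times from the unit ball of $\mathbb R^{2(m-n)}$. By (ii), if the spectrum of an invertible $D$ is symmetric about zero, counting multiplicities, then the local time is stationary on the whole line. It retains no trace of the level from which the eigenvalues started.

All these identities are equalities in law, for complex matrices and over an infinite time horizon. They concern the eigenvalues taken together, and $L_k$ should not be read as the local time of the $k$-th eigenvalue. We do not obtain a corresponding description for the Airy line ensemble.

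\section{The RSK correspondence and equal drifts}\label{sec:rsk}

This section recalls the joint law of the shapes in \eqref{delta}, and uses it to put Theorem \ref{main} in Markovian form when the drifts are equal.

Let $S=\{(i,j):i,j\ge1,\ i+j\le n\}$. Every diagonal of this staircase ends at a box $(p,q)$ with $p+q\in\{n-1,n\}$. We fill that diagonal with the parts of $\nu(p,q)$ by setting
\begin{equation*}
 \pi_{p-l+1,\,q-l+1}=\nu_l(p,q),\qquad 1\le l\le\min(p,q).
\end{equation*}
For shapes, and later for the rows of patterns, $|\cdot|$ denotes the sum of the entries. We use the following form of RSK, due to Greene \cite{greene} and Krattenthaler \cite{kratt}. See \cite[Section 2.2]{bcgr} for this formulation and \cite{boz} for real entries.

\begin{lemma}\label{rsk}
The map $(e_{ij})_{(i,j)\in S}\mapsto\pi$ is a volume preserving bijection from the non-negative arrays on $S$ to the non-negative arrays on $S$ that are weakly increasing in each index. Moreover $|\nu(p,q)|=\sum_{i\le p,\,j\le q}e_{ij}$.
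\end{lemma}

By the last statement,
\begin{equation}\label{ell}
 \ell_k:=|\nu(k-1,n-k+1)|+|\nu(k,n-k)|-2|\nu(k-1,n-k)|
 =\sum_{j\le n-k}e_{kj}+\sum_{i\le k-1}e_{i,n+1-k}.
\end{equation}
Hence $\sum_S(\alpha_i+\alpha_{n+1-j})e_{ij}=\sum_k\alpha_k\ell_k$, and $\pi$ has the density
\begin{equation}\label{pidensity}
 \prod_{i<j}(\alpha_i+\alpha_j)\,\exp\Bigl(-\sum_{k=1}^n\alpha_k\ell_k\Bigr).
\end{equation}

Suppose now that $D=\alpha I$. The sets $\mu(a)=\{(i,j)\in S:\pi_{ij}\le a\}$ are Young diagrams which grow from $\emptyset$ to $S$. For a Young diagram $\mu\subset S$ let
\begin{equation*}
 \kappa(\mu)=\sum_{(i,j)\in S\setminus\mu}(-1)^{n-i-j}.
\end{equation*}
Then \eqref{alternating} reads $\delta(a)=4\kappa(\mu(a))$, and \eqref{pidensity} is proportional to $\exp(-2\alpha\int_0^\infty\kappa(\mu(a))\,da)$. Since this is integrable, $\kappa(\mu)>0$ for every $\mu\ne S$. We can therefore define $h$ by $h(S)=1$ and $\kappa(\mu)h(\mu)=\sum_{\mu'}h(\mu')$, where $\mu'\subset S$ runs over the diagrams obtained by adding one box to $\mu$.

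\begin{proposition}\label{markov}
Let $D=\alpha I$. Then $(L(a))_{a\ge0}$ is distributed as the first co-ordinate of the following time-homogeneous Markov process $(L,\mu)$. The diagram $\mu$ starts empty and jumps to $\mu'$ at rate $2\alpha h(\mu')/h(\mu)$. Given the path of $\mu$, the process $L$ starts from the gamma law with shape $n$ and rate $\alpha$, and solves \eqref{rk} with $\delta(a)=4\kappa(\mu(a))$.
\end{proposition}

\begin{proof}
The chain leaves $\mu$ at the total rate $2\alpha\kappa(\mu)$, and the product of its jump rates along any path from $\emptyset$ to $S$ is $(2\alpha)^{n(n-1)/2}/h(\emptyset)$. The levels at which it adds the boxes thus have a joint density proportional to $\exp(-2\alpha\int_0^\infty\kappa(\mu(a))\,da)$, so they are distributed as $\pi$. The rest is Theorem \ref{main}.
\end{proof}

For example, when $n=3$ the dimension is $6$ below the origin. It then takes the values $4,8,4$ on successive intervals of independent exponential lengths with rates $2\alpha,4\alpha,2\alpha$, and is zero afterwards.

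\section{Laplace functionals}\label{sec:laplace}

From now on $V$ is a continuous non-negative function with compact support. The law of a random Radon measure $\rho$ on $\mathbb R$ is determined by the numbers $E\exp(-\int V\,d\rho)$.

\subsection{One particle}

For $\alpha\ne0$ let
\begin{equation*}
 u_\alpha(a)=E\exp\Bigl(-\int_0^\infty V(a+B(t)-\alpha t)\,dt\Bigr),\qquad f_\alpha(a)=e^{-\alpha a}u_\alpha(a).
\end{equation*}
These functions are positive, and by the Feynman--Kac formula they are $C^2$ with
\begin{equation}\label{ode}
 u_\alpha''-2\alpha u_\alpha'=2Vu_\alpha,\qquad f_\alpha''=(2V+\alpha^2)f_\alpha.
\end{equation}
Let $\alpha>0$. Then $u_\alpha$ is constant to the right of the support of $V$, and has the form $1-Ce^{2\alpha a}$ to the left of it. For $-\infty\le b\le c<\infty$, a \emph{descent} from $c$ to $b$ is a Brownian motion with drift $-\alpha$ which starts at $c$ and is killed when it reaches $b$. It runs for ever if $b=-\infty$. By the strong Markov property, the occupation measure $\rho$ of a descent satisfies
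\begin{equation}\label{descent}
 E\exp\Bigl(-\int V\,d\rho\Bigr)=\frac{u_\alpha(c)}{u_\alpha(b)},\qquad\text{where }u_\alpha(-\infty)=1.
\end{equation}
The next lemma is standard, and we include its short proof.

\begin{lemma}\label{cir}
If $L$ has the law $Q^\alpha_\delta$, then
\begin{equation*}
 E\exp\Bigl(-\int V(a)L(a)\,da\Bigr)=\exp\Bigl(\frac12\int\delta(a)\,(\log u_\alpha)'(a)\,da\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $v=-u_\alpha'/u_\alpha$. It is non-negative by \eqref{descent}, vanishes for large $a$, and decays exponentially as $a\to-\infty$. By \eqref{ode} it satisfies $v'=v^2+2\alpha v-2V$. It\^o's formula shows that
\begin{equation*}
 \exp\Bigl(-\int_b^aVL-\frac12v(a)L(a)+\frac12\int_b^a\delta v\Bigr),\qquad a\ge b,
\end{equation*}
is a local martingale, and it is bounded. Equate its expectations at $a=b$ and at a large value of $a$, and let $b\to-\infty$. The first expectation tends to $1$, because $v(b)\to0$ and the law of $L(b)$ is eventually constant.
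\end{proof}

Comparing with \eqref{descent}, the local time of a descent from $c$ to $b$ has the law $Q^\alpha_\delta$ with $\delta=2\cdot1_{[b,c)}$. This is the classical Ray--Knight theorem. The lemma also shows that dimensions add when independent processes with the same $\alpha$ are added.

\subsection{Several particles}

In this subsection the $\alpha_i$ are non-zero and may have either sign. For $y_1\ge\ldots\ge y_n$ let
\begin{equation}\label{process}
 M_y(t)=U\diag(y)U^*+H(t)-tD,
\end{equation}
where $U$ is a random unitary matrix, independent of $H$, whose density with respect to Haar measure is proportional to $\exp(-\Tr DU\diag(y)U^*)$. This choice of $U$, in the manner of Rogers and Pitman \cite{rp}, makes the eigenvalues a Markov process, namely Dyson Brownian motion with drift started from $y$. It has no effect on their law if $y=0$ or if $D$ is scalar. Set
\begin{equation*}
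 \Phi(y,\alpha)=E\exp\Bigl(-\int_0^\infty\Tr V(M_y(t))\,dt\Bigr).
\end{equation*}

\begin{lemma}\label{cont}
The function $\Phi$ is jointly continuous in $y$ and $\alpha\in(\mathbb R\setminus\{0\})^n$.
\end{lemma}

\begin{proof}
Take $U$ to be Haar distributed and place its density, which is continuous in $(U,y,\alpha)$, inside the expectation. Restrict $(y,\alpha)$ to a compact set. Since $H(t)/t\to0$, there is almost surely a time, independent of $(y,\alpha)$, after which the spectrum of $M_y(t)$ avoids the support of $V$. The integral is therefore almost surely continuous in $(y,\alpha)$, and dominated convergence applies.
\end{proof}

We write $u_i=u_{\alpha_i}$, $f_i=f_{\alpha_i}$ and $F_V(y)=\det(f_i(y_j))_{i,j=1}^n$. In particular $F_0(y)=\det(e^{-\alpha_iy_j})_{i,j=1}^n$. The following formula is an instance of the Karlin--McGregor argument.

\begin{proposition}\label{determinant}
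If the $\alpha_i$ are distinct and $y_1>\ldots>y_n$, then $\Phi(y,\alpha)=F_V(y)/F_0(y)$.
\end{proposition}

\begin{proof}
Let $P_0$ be the law of $M(t)=U\diag(y)U^*+H(t)$ with $U$ Haar distributed. Put $\theta=\frac12\sum_i\alpha_i^2$ and $\psi(y)=\int\exp(-\Tr DU\diag(y)U^*)\,dU$. By the Cameron--Martin formula, the law of $M_y$ on $[0,t]$ has the density $\exp(-\Tr DM(t)-\theta t)/\psi(y)$ with respect to $P_0$. The law $P_0$ is invariant under conjugation by a fixed unitary matrix. So, given the path $\lambda$ of its eigenvalues, $M(t)$ is uniform on its conjugacy class, and the density of the eigenvalue path is $e^{-\theta t}\psi(\lambda(t))/\psi(y)$.

Let $\Delta$ be the Vandermonde determinant. The Harish-Chandra--Itzykson--Zuber formula states that $\psi$ is a constant multiple of $F_0/\Delta$. Let $\mathbf B=(B_1,\ldots,B_n)$ be independent Brownian motions started from $y$, and let $\tau$ be the time of their first collision. By Dyson's theorem \cite{dyson, grabiner}, the law of $\lambda$ on $[0,t]$ under $P_0$ has the density $1_{\{\tau>t\}}\Delta(\mathbf B(t))/\Delta(y)$ with respect to the law of $\mathbf B$. Therefore
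\begin{equation*}
 E\exp\Bigl(-\int_0^t\Tr V(M_y(s))\,ds\Bigr)
 =\frac{e^{-\theta t}}{F_0(y)}\,E\Bigl[1_{\{\tau>t\}}F_0(\mathbf B(t))\prod_{j=1}^ne^{-\int_0^tV(B_j(s))\,ds}\Bigr].
\end{equation*}
On $\{\tau\le t\}$, exchange the two colliding paths after time $\tau$. This preserves the law of $\mathbf B$ and the product of exponentials, and changes the sign of $F_0(\mathbf B(t))$. So the indicator may be removed. By independence and the Cameron--Martin formula in one dimension, the right hand side becomes
\begin{equation*}
 \frac1{F_0(y)}\det\Bigl(e^{-\alpha_iy_j}\,E\,e^{-\int_0^tV(y_j+B(s)-\alpha_is)\,ds}\Bigr)_{i,j=1}^n.
\end{equation*}
Now let $t\to\infty$.
\end{proof}

\section{Interlacing patterns}\label{sec:patterns}

\subsection{General initial conditions}

We return to positive $\alpha_i$. A \emph{pattern} with top row $z^0=y$ consists of vectors $x^k,z^k\in\mathbb R^{n-k}$, for $1\le k\le n$, such that
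\begin{equation}\label{interlace}
 \max(z^{k-1}_{j+1},z^k_{j+1})\le x^k_j\le\min(z^{k-1}_j,z^k_j),\qquad1\le j\le n-k.
\end{equation}
Here $z^k_{n-k+1}$ is read as $-\infty$, and $x^n$ and $z^n$ are empty. The \emph{intervals of colour $k$} are
\begin{equation*}
 [x^k_j,z^{k-1}_j)\quad\text{and}\quad[x^k_j,z^k_j)\quad\text{for }1\le j\le n-k,\qquad\text{together with}\quad(-\infty,z^{k-1}_{n-k+1}).
\end{equation*}
For a function $g$ and a vector $x$ we abbreviate $\prod_jg(x_j)$ to $g(x)$. The weight of a pattern is
\begin{equation}\label{weight}
 w_V=\prod_{k=1}^n\frac{f_k(z^{k-1})f_k(z^k)}{f_k(x^k)^2},\qquad\text{so that}\qquad
 w_0=\exp\Bigl(-\sum_{k=1}^n\alpha_k\bigl(|z^{k-1}|+|z^k|-2|x^k|\bigr)\Bigr).
\end{equation}
Every entry is at least $y_n$. The quantity $|z^{k-1}|+|z^k|-2|x^k|$ is $z^{k-1}_{n-k+1}$ plus the total length of the bounded intervals of colour $k$, so it is at least $y_n+(z^k_1-z^{k-1}_1)^+$. Summing over $k$, if $z^*$ denotes the largest entry, including the top row, then
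\begin{equation}\label{bound}
 w_0\le\exp\Bigl(-y_n\sum_k\alpha_k-(z^*-y_1)\min_k\alpha_k\Bigr).
\end{equation}

We call $y$ \emph{admissible} if only its smallest entry may be repeated, so that $y_1>\ldots>y_r>y_{r+1}=\ldots=y_n$ for some $0\le r\le n-1$. Give $z^k_j$ the \emph{rank} $j-k$ and $x^k_j$ the rank $j-k+1$. In each inequality in \eqref{interlace}, the rank of the smaller entry is at least that of the larger one. The inequalities $z^k_j\le x^k_{j-1}\le z^{k-1}_{j-1}$ show that an entry of rank $i\ge1$ is at most $y_i$. So the entries of rank greater than $r$ are equal to $y_n$, and we call them \emph{frozen}. The other entries below the top row are \emph{free}. By choosing the rows one after another, we see that the free entries range over a set with non-empty interior.

Let $I_V(y)$ be the integral of $w_V$ over the free entries. By \eqref{bound} we have $0<I_0(y)<\infty$. Let $\mathsf P_y$ be the law on patterns under which the free entries have the density $w_0/I_0(y)$.

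\begin{theorem}\label{general}
Let $y$ be admissible, and sample a pattern from $\mathsf P_y$. For each $k$, run an independent descent with drift $-\alpha_k$ from the top to the bottom of every interval of colour $k$. The sum of the occupation measures of these descents has the same law as the occupation measure of $M_y$.
\end{theorem}

The link between the determinant and the patterns is the following identity.

\begin{lemma}\label{branching}
If $y_1>\ldots>y_n$, then $F_V(y)=\prod_{i<j}(\alpha_j^2-\alpha_i^2)\,I_V(y)$.
\end{lemma}

Its proof is an integrated form of the Darboux--Crum transformation \cite{crum}. Formulas expressing such determinants as integrals over interlacing arrays are familiar from the theory of intertwined diffusions \cite{aow, warren}, and Darboux transformations are applied to non-colliding paths in \cite{qr}. What matters here is that we take two interlacing steps at a time, which brings us back to the original $V$, and that the resulting weight is a product of the ratios \eqref{descent}.

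\begin{proof}[Proof of Theorem \ref{general}]
Among the intervals of colour $k$, each entry of $z^{k-1}$ and of $z^k$ is an upper endpoint once, and each entry of $x^k$ is a lower endpoint twice. By \eqref{descent}, the Laplace functional of the descents given the pattern is
\begin{equation*}
 \prod_{k=1}^n\frac{u_k(z^{k-1})u_k(z^k)}{u_k(x^k)^2}=\frac{w_V}{w_0}.
\end{equation*}
In particular $w_V\le w_0$. We must therefore prove that
\begin{equation}\label{goal}
 \Phi(y,\alpha)=I_V(y)/I_0(y).
\end{equation}
If the $y_j$ are distinct and the $\alpha_i$ are distinct, this follows from Proposition \ref{determinant} and Lemma \ref{branching}, the latter applied to $V$ and to $0$. Both sides are continuous in $\alpha\in(0,\infty)^n$. For the left this is Lemma \ref{cont}, and for the right it follows from the case $n=1$ of that lemma and the bound \eqref{bound}. So \eqref{goal} holds whenever the $y_j$ are distinct.

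For a general admissible $y$, let $y^\epsilon_j=y_j$ for $j\le r$ and $y^\epsilon_j=y_n+\epsilon(n-j)$ for $j>r$. In the integral $I_V(y^\epsilon)$, write each variable of rank greater than $r$ as $y_n+\epsilon\xi$, and let $d$ be the number of such variables. The inequalities between entries of rank greater than $r$ confine $\xi$ to a bounded polytope $\Xi\subset\mathbb R^d$ which does not depend on $\epsilon$. Its volume is positive because $I_0(y^\epsilon)>0$. In every other inequality that involves an entry of rank greater than $r$, this entry is on the smaller side, and it tends to $y_n$. By \eqref{bound} and dominated convergence,
\begin{equation*}
 \epsilon^{-d}I_V(y^\epsilon)\longrightarrow\operatorname{vol}(\Xi)\,I_V(y)\qquad\text{as }\epsilon\downarrow0.
\end{equation*}
The same holds for $V=0$. Taking the ratio and using Lemma \ref{cont} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{branching}]
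For $n=1$ both sides equal $f_1(y)$. Let $n\ge2$ and put $g_i=f_i/f_1$. By \eqref{ode},
\begin{equation*}
 (f_i'f_1-f_if_1')'=(\alpha_i^2-\alpha_1^2)f_1f_i.
\end{equation*}
For large $a$ each $f_i$ is a multiple of $e^{-\alpha_ia}$, so the bracket on the left vanishes at $+\infty$. Hence
\begin{equation}\label{darboux}
 -g_i'(a)=\frac{\alpha_i^2-\alpha_1^2}{f_1(a)^2}\int_a^\infty f_1(s)f_i(s)\,ds.
\end{equation}
We have $F_V(y)=f_1(y)\det(g_i(y_j))$, and the first row of this matrix consists of ones. Subtract column $j+1$ from column $j$ for $j=1,\ldots,n-1$ in turn, and expand along the first row. This gives
\begin{equation*}
 F_V(y)=f_1(y)\int\det\bigl(-g_{i+1}'(x_j)\bigr)_{i,j=1}^{n-1}\,dx,
\end{equation*}
where $x_j$ runs over $[y_{j+1},y_j]$. Insert \eqref{darboux} and take out the factors $\alpha_i^2-\alpha_1^2$ and $f_1(x_j)^{-2}$. In the determinant that remains, subtract column $j-1$ from column $j$ for $j=n-1,\ldots,2$ in turn. The integrals in column $j$ then run over $[x_j,x_{j-1}]$, where $x_0=\infty$. By multilinearity,
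\begin{equation*}
 F_V(y)=\prod_{i=2}^n(\alpha_i^2-\alpha_1^2)\iint\frac{f_1(y)f_1(z)}{f_1(x)^2}\,\det\bigl(f_{i+1}(z_j)\bigr)_{i,j=1}^{n-1}\,dz\,dx,
\end{equation*}
where $z_j$ runs over $[x_j,x_{j-1}]$. The domain is given by \eqref{interlace} with $k=1$, and the fraction is the factor $k=1$ of \eqref{weight}. The lemma follows by applying the inductive hypothesis to $f_2,\ldots,f_n$ and the top row $z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $y=0$, so that $r=0$ and $M_y(t)=H(t)-tD$. The free entries are the $z^k_j$ with $j\le\min(k,n-k)$ and the $x^k_j$ with $j\le\min(k-1,n-k)$. Place them in the staircase $S$ by
\begin{equation*}
 \pi_{k-j+1,\,n-k-j+1}=z^k_j,\qquad\pi_{k-j,\,n-k-j+1}=x^k_j.
\end{equation*}
Each box is used exactly once, and \eqref{interlace} says precisely that $\pi$ is non-negative and weakly increasing in each index. In these variables $w_0$ is proportional to \eqref{pidensity}. So $\mathsf P_0$ is the law of the pattern
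\begin{equation}\label{identify}
 z^k=\nu(k,n-k),\qquad x^k=\nu(k-1,n-k),
\end{equation}
where we keep the first $n-k$ parts of each shape. The number of intervals of colour $k$ that contain $a$ is
\begin{equation*}
 \#\{j:z^{k-1}_j>a\}+\#\{j:z^k_j>a\}-2\#\{j:x^k_j>a\},
\end{equation*}
which equals $\delta_k(a)/2$. By Lemma \ref{cir} and \eqref{descent}, the total local time $L_k$ of the descents of colour $k$ has the conditional law $Q^{\alpha_k}_{\delta_k}$. Theorem \ref{general} now shows that the occupation measure of $H(t)-tD$ has the law of the measure with the continuous density $L_1+\ldots+L_n$. For equal drifts the dimensions add, and summing \eqref{delta} over $k$ gives \eqref{alternating}.
\end{proof}

\section{Further random matrix identities}\label{sec:further}

\subsection{Wishart initial conditions}

\begin{proof}[Proof of Theorem \ref{split}]
Condition the pattern \eqref{identify} on $z^p=\nu(p,q)$, which is almost surely admissible. The diagonals of $\pi$ on the two sides of $z^p$ become independent, because the weight and the inequalities only couple neighbouring diagonals. The rows $x^k,z^k$ with $k>p$ form a pattern with the top row $z^p\in\mathbb R^q$, whose law is $\mathsf P_{z^p}$ for the parameters $\alpha_{p+1},\ldots,\alpha_n$. By Theorem \ref{general}, the sum $L_{p+1}+\ldots+L_n$ is conditionally distributed as the local time of the process \eqref{process} of size $q$, with drift matrix $D''$, started from the first $q$ parts of $\nu(p,q)$.

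Transposing $\pi$ and reversing the order of the $\alpha_i$ preserves the form of \eqref{pidensity} and exchanges $\delta_k$ with $\delta_{n+1-k}$. So $L_1+\ldots+L_p$ is conditionally distributed as the local time of the process \eqref{process} of size $p$, with drift matrix $D'$, started from the first $p$ parts of $\nu(p,q)$. The order of the entries of $D'$ is immaterial, since we may conjugate by a permutation matrix. The two sums are conditionally independent.

On the other hand, the density of $X$ is proportional to $\exp(-\Tr D'XX^*-\Tr D''X^*X)$. Given the matrix $\Sigma$ of its singular values, we may write $X=U'\Sigma U''^*$, where the density of $(U',U'')$ with respect to the product of Haar measures is proportional to
\begin{equation*}
 \exp(-\Tr D'U'\Sigma\Sigma^*U'^*)\,\exp(-\Tr D''U''\Sigma^*\Sigma U''^*).
\end{equation*}
Thus $XX^*$ and $X^*X$ are conditionally independent, and each has the initial law prescribed in \eqref{process}. Finally, the squared singular values of $X$ are jointly distributed as the non-zero parts of $\nu(p,q)$, see \cite{bp, dw}. (For $p=q$ and distinct parameters, Lemma \ref{branching} and the Harish-Chandra--Itzykson--Zuber formula show that both have a density proportional to $\det(e^{-\alpha_i\nu_j})\det(e^{-\alpha_{p+i}\nu_j})$. The other cases follow by continuity, letting $|p-q|$ of the parameters of a square array tend to infinity.)
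\end{proof}

\subsection{Singular values and opposite drifts}

\begin{proof}[Proof of Theorem \ref{invisible}(i)]
Neither measure charges the origin, so we may take the support of $V$ to lie in $(0,\infty)$. Start the matrix process from $U\Sigma_yU'^*$, where $\Sigma_y$ is the $n\times m$ diagonal matrix with entries $y_j\ge0$, and $(U,U')$ has a density proportional to $\exp(\operatorname{Re}\Tr K^*U\Sigma_yU'^*)$ with respect to the product of Haar measures. Let $\Psi(y,K)$ be the Laplace functional of the occupation measure of its singular values.

We first check that $\Psi$ is continuous. If the least singular value of a matrix with $n$ rows is at most $R$, then some row lies within distance $\sqrt nR$ of the span of the others. Projecting that row on a subspace of complex dimension $m-n+1$ orthogonal to the others, we get
\begin{equation*}
 P\bigl(\text{the least singular value of }A+G(t)\text{ is at most }R\bigr)\le C\,t^{-(m-n+1)}
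\end{equation*}
for every fixed matrix $A$, where $C$ depends only on $m,n,R$. This is integrable at infinity. So the contribution of large times to $\Psi$ is uniformly small, and continuity follows by dominated convergence on bounded time intervals.

Now let the $y_j$ be distinct and positive, and likewise the $\gamma_i$. We repeat the proof of Proposition \ref{determinant} with two substitutions. In place of Dyson's theorem we use that of K\"onig and O'Connell \cite{ko}: without drift, the singular values are independent Bessel processes of dimension $2(m-n+1)$, killed at their first collision and transformed by $\Delta(y_1^2,\ldots,y_n^2)$. In place of the Harish-Chandra--Itzykson--Zuber formula we use its rectangular version \cite{gw}: the Haar average of $\exp(\operatorname{Re}\Tr K^*U\Sigma_yU'^*)$ is a constant multiple of
\begin{equation*}
 \frac{\det(\varphi(\gamma_iy_j))_{i,j=1}^n}{\Delta(y_1^2,\ldots,y_n^2)},
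\end{equation*}
where $\varphi(s)$ is the average of $e^{s\,\omega\cdot\mathbf e}$ over unit vectors $\omega\in\mathbb R^{2(m-n+1)}$. The result is
\begin{equation*}
 \Psi(y,K)=\frac{\det\bigl(\varphi(\gamma_iy_j)\,\tilde u_i(y_j)\bigr)_{i,j=1}^n}{\det\bigl(\varphi(\gamma_iy_j)\bigr)_{i,j=1}^n}.
\end{equation*}
Here $\tilde u_i$ is the Laplace functional of the Bessel process transformed by $\varphi(\gamma_i\,\cdot)$, as a function of its starting point. Equivalently, it is $\Psi$ for a single row of length $m-n+1$ with a drift of norm $\gamma_i$.

This one-dimensional diffusion tends to infinity. If it starts below the support of $V$, it reaches the bottom of the support before accumulating anything. So $\tilde u_i$ is constant there, and equal to $\tilde u_i(0)$ by continuity. When all the $y_j$ lie below the support of $V$, we obtain $\Psi(y,K)=\prod_i\tilde u_i(0)$. By continuity this remains true for $y=0$ and for every $K$, which is the claim.
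\end{proof}

\begin{proof}[Proof of Theorem \ref{invisible}(ii)]
At each fixed positive time zero is almost surely not an eigenvalue. So none of the measures charges the origin, and we may assume that $V$ vanishes on an open interval $J$ containing it. By Lemma \ref{cont} we may also assume that $\alpha_1,\ldots,\alpha_n,\alpha,-\alpha$ are distinct. On $J$ each $f_i$ is a linear combination of $e^{-\alpha_ia}$ and $e^{\alpha_ia}$, and similarly for $f_\alpha$ and $f_{-\alpha}$. Letting $y\to0$ in Proposition \ref{determinant}, the Laplace functional of the larger system is the ratio of Wronskians
\begin{equation}\label{wronskians}
 \frac{\Wr(f_1,\ldots,f_n,f_\alpha,f_{-\alpha})}{\Wr(e^{-\alpha_1a},\ldots,e^{-\alpha_na},e^{-\alpha a},e^{\alpha a})}\quad\text{at }a=0.
\end{equation}
The smaller system has the same formula with the last two functions omitted.

The functions $f_\alpha$ and $f_{-\alpha}$ solve the same equation \eqref{ode}, so their Wronskian is constant on $\mathbb R$. To the right of the support of $V$ they equal $u_\alpha(\infty)e^{-\alpha a}$ and $e^{\alpha a}-Ce^{-\alpha a}$. Hence $\Wr(f_\alpha,f_{-\alpha})=u_\alpha(\infty)\Wr(e^{-\alpha a},e^{\alpha a})$. It follows that the matrix which expresses $(f_\alpha,f_{-\alpha})$ in terms of $(e^{-\alpha a},e^{\alpha a})$ on $J$ has determinant $u_\alpha(\infty)$. We may therefore replace the last two functions in the numerator of \eqref{wronskians} by $e^{-\alpha a}$ and $e^{\alpha a}$, at the cost of this factor.

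For any choice of $s_i=\pm\alpha_i$, the Vandermonde formula gives
\begin{equation*}
 \Wr(e^{s_1a},\ldots,e^{s_na},e^{-\alpha a},e^{\alpha a})=2\alpha\prod_{i=1}^n(\alpha_i^2-\alpha^2)\,\Wr(e^{s_1a},\ldots,e^{s_na}).
\end{equation*}
The prefactor does not depend on the signs. Expanding $f_1,\ldots,f_n$ by multilinearity, we find that \eqref{wronskians} is $u_\alpha(\infty)$ times the Laplace functional of the smaller system. By Lemma \ref{cir}, $u_\alpha(\infty)$ is the Laplace functional of $Q^\alpha_2$.
\end{proof}

\section{The highest level and the time above the origin}\label{sec:top}

In this section we read off two functionals from the descents of Theorem \ref{general}, with $y=0$ and the pattern \eqref{identify}. The first is the level $\zeta_k=\sup\{a:L_k(a)>0\}$ at which colour $k$ dies out. The supremum of $\lambda_{\max}(H(t)-tD)$ is the right endpoint of the support of the occupation measure, so it is distributed as $\max_k\zeta_k$. The next result therefore refines \eqref{fwid}.

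\begin{proposition}\label{extinction}
We have $(\zeta_1,\ldots,\zeta_n)\eqd\bigl(\nu_1(1,n),\nu_1(2,n-1),\ldots,\nu_1(n,1)\bigr)$.
\end{proposition}

\begin{proof}
The level $\zeta_k$ is the highest point reached by a descent of colour $k$. Condition on all the rows $z^1,\ldots,z^{n-1}$. The entries $x^k_j$ are then independent, and hence so are $\zeta_1,\ldots,\zeta_n$. Fix $k$ and put
\begin{equation*}
 b_j=\max(z^{k-1}_{j+1},z^k_{j+1})\quad(0\le j\le n-k),\qquad c_j=\min(z^{k-1}_j,z^k_j)\quad(1\le j\le n-k).
\end{equation*}
The entry $x^k_j$ has a density proportional to $e^{2\alpha_kx}$ on $[b_j,c_j]$, or is constant if $b_j=c_j$. Almost surely a non-trivial descent of colour $k$ starts from $b_0$, so $\zeta_k>b_0$.

Let $s>b_0$ and $\phi(a)=1-e^{-2\alpha_k(s-a)}$. A descent from $c$ to $b$ stays below $s$ with probability $\phi(c)/\phi(b)$. Given the whole pattern, the probability that $\zeta_k<s$ is therefore
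\begin{equation*}
 \frac{\phi(z^{k-1})\phi(z^k)}{\phi(x^k)^2}=\phi(b_0)\prod_{j=1}^{n-k}\frac{\phi(b_j)\phi(c_j)}{\phi(x^k_j)^2}.
\end{equation*}
The variable $\phi(x^k_j)$ is uniformly distributed between $\phi(c_j)$ and $\phi(b_j)$, so each factor of the product has conditional mean $1$. Hence the conditional probability that $\zeta_k<s$ is $\phi(b_0)$. In other words, the variables
\begin{equation*}
 \zeta_k-\max\bigl(\nu_1(k-1,n-k+1),\nu_1(k,n-k)\bigr),\qquad1\le k\le n,
\end{equation*}
are exponential with rates $2\alpha_k$, independent of each other and of the rows $z^1,\ldots,z^{n-1}$. Since $e_{k,n+1-k}$ has rate $2\alpha_k$, this is the last passage recursion for $\nu_1(k,n+1-k)$.
\end{proof}

The second functional is the total time $T=\int_0^\infty L(a)\,da$ that the eigenvalues of $H(t)-tD$ spend above the origin. The supremum involves a maximum over paths in the triangle, whereas $T$ involves a sum over all of its boxes.

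\begin{proposition}\label{sojourn}
Let $s\ge0$ and $\sigma_i=\sqrt{\alpha_i^2+2s}$. Then
\begin{equation*}
 Ee^{-sT}=\prod_{i=1}^n\frac{2\alpha_i}{\alpha_i+\sigma_i}\,\prod_{i<j}\frac{\alpha_i+\alpha_j}{\sigma_i+\sigma_j}.
\end{equation*}
In particular, if $D=\alpha I$ then
\begin{equation*}
 \alpha^2T\eqd\chi+\sum_{i=1}^n\eta_i\xi_i^2,
\end{equation*}
where $\chi$ is chi-squared with $n(n-1)/2$ degrees of freedom, the $\eta_i$ are uniform on $[0,1]$, the $\xi_i$ are standard normal, and all are independent.
\end{proposition}

\begin{proof}
Cut the unbounded descent of colour $k$ at the time it first reaches the origin. The time it spends above the origin afterwards has the Laplace transform $2\alpha_k/(\alpha_k+\sigma_k)$. This is the classical case $n=1$, obtained by solving \eqref{ode} with $V=s1_{(0,\infty)}$.

The remaining paths of colour $k$ stay in $[0,\infty)$, and they descend a total distance $|z^{k-1}|+|z^k|-2|x^k|=\ell_k$. Given the pattern, their total duration has the Laplace transform $e^{-(\sigma_k-\alpha_k)\ell_k}$. By \eqref{ell}, for $i<j$ the variable $e_{i,n+1-j}$ appears once in $\ell_i$, once in $\ell_j$ and nowhere else. Its rate is $\alpha_i+\alpha_j$, so it contributes the factor
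\begin{equation*}
 E\exp\bigl(-(\sigma_i-\alpha_i+\sigma_j-\alpha_j)\,e_{i,n+1-j}\bigr)=\frac{\alpha_i+\alpha_j}{\sigma_i+\sigma_j}.
\end{equation*}
This proves the product formula. For equal drifts, $\alpha/\sigma_1=(1+2s/\alpha^2)^{-1/2}$ is the Laplace transform of $\xi_1^2/\alpha^2$, and $2\alpha/(\alpha+\sigma_1)=\int_0^1(1+2s\eta/\alpha^2)^{-1/2}\,d\eta$ is that of $\eta_1\xi_1^2/\alpha^2$.
\end{proof}

As a check, the proposition gives $ET=n^2/(2\alpha^2)$ for equal drifts. This agrees with the value $E\Tr H(1)^2/(2\alpha^2)$ obtained directly from Brownian scaling.

\end{document}
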